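\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A Critical Small Swirl Theorem and a Single Exponential Bound
for the Axially-symmetric Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be an axially-symmetric suitable weak solution of the
Navier-Stokes equations, let $\Gamma=rv^\theta$, and let $G$ be the
scaled energy in one parabolic cylinder. We prove that the condition
$|\Gamma|\le c(\ln G)^{-5/4}$ bounds $v$ by a power of $G$. It
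follows that the Cauchy problem is globally regular when
$\|\Gamma_0\|_{L^\infty}$ is below a negative power of the logarithm
of a critical norm of the data. This answers a question of Palasek
\cite{P26}. We then consider swirl of one sign and of arbitrary size.
For such flows we prove the Escauriaza-Seregin-\v Sver\'ak theorem
with a single exponential bound, so that the $L^3$ norm must blow up
at least like a power of $|\ln(T_*-t)|$ along a sequence of times. We
also show that the swirl at the blow-up time cannot be $C^\beta$ near
a singular point if $\beta>3/4$. No Type I assumption is made.
\end{abstract}

\section{Introduction}

We consider solutions of the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v,\qquad \nabla\cdot v=0,
\end{equation}
in three dimensions which are symmetric about the $z$-axis. With
$x=(x_1,x_2,z)$ and $r=r(x)=\sqrt{x_1^2+x_2^2}$, this means that
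\[
v=v^r(r,z,t)e_r+v^\theta(r,z,t)e_\theta+v^z(r,z,t)e_z .
\]
The field $b=v^re_r+v^ze_z$ is divergence-free, and
$\Gamma=rv^\theta$ solves
\begin{equation}\label{Gam}
\partial_t\Gamma+b\cdot\nabla\Gamma+\frac2r\partial_r\Gamma=\Delta\Gamma .
\end{equation}
Hence upper and lower bounds on $\Gamma$ persist in time. Such bounds
are invariant under the scaling of \eqref{NS}.

Flows with $\Gamma=0$ are globally regular \cite{L,UY}. For flows
with swirl, Chen-Strain-Tsai-Yau \cite{CSTY} and
Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS} excluded
singularities with $r|v|\le C$. Lei and Zhang \cite{LZ11} did the
same in $L^\infty_tBMO^{-1}$. Their proof has two parts. A critical
bound on $b$ makes $\Gamma$ small near the axis, and a blow-up
argument then yields regularity. In particular they recovered the
$L^\infty_tL^3_x$ theorem of \cite{ESS} for symmetric flows. Our aim
is to obtain strong quantitative forms of both parts.

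Chen-Fang-Zhang \cite{CFZ} found that a H\"older modulus for $\Gamma$
at the axis implies regularity with no condition on $b$. The modulus
was weakened to $|\ln r|^{-k}$, with $k=2$ by Lei-Zhang \cite{LZ17},
$k=3/2$ by Wei \cite{W} and $k=5/4$ by Palasek \cite{P26}. These
papers also give global solutions when $\|\Gamma_0\|_{L^\infty}$ is
below a threshold which involves both subcritical and supercritical
norms of the data. In \cite{P26} it is asked whether critical norms
alone suffice.

We need some notation. For $X=(x,t)$ let
$Q_s(X)=B_s(x)\times(t-s^2,t)$; the center is omitted when it is the
origin. A suitable weak solution in such a cylinder is a
distributional solution with $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$
and $p\in L^{3/2}$ which satisfies the local energy inequality. We
allow $x$ to lie off the axis, in which case we mean the restriction
of a symmetric solution. Set
\begin{gather*}
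\cA(X,s)=\frac1s\sup_{t-s^2<t'<t}\int_{B_s(x)}|v(\cdot,t')|^2,\qquad
\cE(X,s)=\frac1s\iint_{Q_s(X)}|\nabla v|^2,\\
\cY(X,s)=\frac1{s^2}\iint_{Q_s(X)}\big(|v|^3+|p|^{3/2}\big),\qquad
\cG=2+\cA+\cE+\cY .
\end{gather*}
Our first result is local, and its hypothesis concerns one scale only.

\begin{thm}\label{local}
There are absolute constants $c_*,C_*>0$ with the following property.
Let $(v,p)$ be an axially-symmetric suitable weak solution in
$Q_R(X)$, and let $G\ge\cG(X,R)$. If
\[
\|\Gamma\|_{L^\infty(Q_R(X))}\le c_*(\ln G)^{-5/4},
\]
then $\|v\|_{L^\infty(Q_{R/2}(X))}\le G^{C_*}R^{-1}$.
\end{thm}

The closest earlier result is Theorem C of Lei and Ren \cite{LR},
which was refined in \cite{P26}. There the threshold is a negative
power of a local critical quantity, and the localization errors are
exponentially large. In Theorem \ref{local} the threshold is
logarithmic and the bound is polynomial.

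The proof uses energy estimates for $\omega^\theta/r$ and
$\omega^r/r$, where $\omega=\nabla\times v$, as in \cite{CFZ,LZ17}.
The Hardy inequality is taken from \cite{W}. The trace inequality,
and with it the exponent $5/4$, is taken from \cite{P26}. What we add
is the localization. The flux through a cut-off can be absorbed using
the energy alone, so no regular layer of controlled width is needed.
We also choose the boundary by a maximal function argument, so that
the scaled energy is polynomially bounded at every distance from it.
This keeps the logarithmic loss uniform up to the boundary.

Now let $v_0\in H^2(\mathbb R^3)$ be axially-symmetric and
divergence-free, with $\Gamma_0=rv_0^\theta\in L^\infty$. By the
strong solution we mean the solution $v\in C([0,T_*);H^2)$ with
maximal existence time $T_*$.

\begin{thm}\label{data}
There are absolute constants $c,C>0$ such that the following holds.
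Let $A\ge2$, and suppose that
\[
\sup_{x\in\mathbb R^3,\ R>0}\frac1R\int_{B_R(x)}|v_0|^2\le A,
\qquad \|\Gamma_0\|_{L^\infty}\le c(\ln A)^{-5/4}.
\]
Then $T_*=\infty$, and $\|v(t)\|_{L^\infty}\le A^Ct^{-1/2}$ for all
$t>0$.
\end{thm}

\begin{rem}
The supremum above is controlled by the square of the norm of $v_0$ in
$L^{3,\infty}$, $L^3$ or $\dot H^{1/2}$. So Theorem \ref{data}
answers the question in \cite{P26}, with the same logarithmic
dependence as in the non-critical theorem there. For earlier work on
small swirl in critical spaces see \cite{Liu}. A qualitative
reduction of relatively small swirl to zero swirl is discussed in
\cite{BH}.
\end{rem}

The next two theorems allow swirl of any size, provided that it has
one sign. For the Cauchy problem this restricts only the initial
data. A reflection changes the sign of $\Gamma$, so we take
$\Gamma\ge0$.

\begin{thm}\label{ess}
Let $v$ be the strong solution, with $0\le\Gamma_0\le K$ and $K\ge1$.
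If $0<T<T_*$, $A\ge2$ and $\sup_{0<t\le T}\|v(t)\|_{L^3}\le A$, then
\begin{equation}\label{single}
\|v(T)\|_{L^\infty}\le\exp\big(CK^9A^{12}(\ln A)^{15}\big)\,T^{-1/2}
\end{equation}
with an absolute constant $C$. If $T_*<\infty$, then for every
$0<\gamma<\frac1{12}$,
\begin{equation}\label{rate}
\limsup_{t\to T_*}\frac{\|v(t)\|_{L^3}}{|\ln(T_*-t)|^{\gamma}}=\infty,
\qquad
\sup_{t<T_*}\int_{\mathbb R^3}\frac{|v|^3\,dx}{\ln^{3\gamma}(e+|v|)}=\infty .
\end{equation}
\end{thm}

\begin{rem}
Tao \cite{T} proved a triple exponential bound for general solutions.
With axial symmetry, double exponential bounds are due to Palasek
\cite{P21} and, in $L^{3,\infty}$, to O\.za\'nski-Palasek \cite{OP}.
These results need no sign condition. Barker and Prange obtained a
single logarithmic rate under a Type I assumption \cite{BP1}, and an
Orlicz criterion with a triple logarithm \cite{BP2}. The exponent
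$\frac1{12}$ is not claimed to be sharp. A power of the logarithm is
the natural order, however, since the self-similar bound
$|v|\le C(|x|+\sqrt{T_*-t})^{-1}$ gives
$\|v(t)\|_{L^3(B_1)}^3\le C|\ln(T_*-t)|$ near $T_*$.
\end{rem}

In the last result no critical bound on $b$ is assumed at any time.
The value $v(\cdot,0)$ is defined by weak continuity in $L^2$.

\begin{thm}\label{final}
Let $(v,p)$ be an axially-symmetric suitable weak solution in $Q_1$
which has no singular point with $t<0$ and satisfies
$0\le\Gamma\le K$. Suppose that
\[
v^\theta(x,0)\le Cr^\beta\quad\text{a.e. in }B_1
\]
for some $C$ and some $\beta>\frac34$. Then $v$ is bounded in $Q_s$
for some $s>0$.
\end{thm}

Thus a strong solution with $\Gamma_0\ge0$ cannot blow up at a point
of the axis near which its limiting profile is Lipschitz. Theorems
\ref{ess} and \ref{final} both follow from Theorem \ref{local} and a
mean value inequality which runs backward in time. Nash's estimate
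\cite{N} bounds $\Gamma$ by its integral at an earlier time. When
$\Gamma\ge0$ that integral is the angular momentum, which cannot be
destroyed and must still be found nearby at the final time.

We do not settle the regularity problem for large swirl, the question
of an absolute threshold for $\|\Gamma_0\|_{L^\infty}$, or the
Liouville conjecture of \cite{KNSS}. Among other related results we
mention the mixed criterion on $b$ and $\Gamma$ of Li-Pan \cite{LP}
and the one-sided criterion on $v^r$ of Zhang \cite{Z}.

Section 2 collects estimates for the scaled energies. Theorem
\ref{local} is proved in Section 3, and the mean value inequality in
Section 4. The other three theorems are deduced in Section 5. We
write $f\lesssim g$ for $f\le Cg$, with $C$ absolute unless stated
otherwise.

\section{Scaled Energy Estimates}

Axial symmetry plays no role in this section. An interior point is
called regular if $v$ is bounded in a neighborhood of it. We use the
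following known facts about suitable weak solutions.

\medskip
\noindent{\bf(F1)} There is $\ep_0>0$ such that $\cY(X,s)\le\ep_0$
implies that every $\nabla^kv$ is H\"older continuous on
$\overline{Q_{s/2}(X)}$, and that $|v|\lesssim s^{-1}$ there
\cite{CKN,Lin,ESS}.

\smallskip
\noindent{\bf(F2)} The set of singular points has zero
one-dimensional parabolic Hausdorff measure \cite{CKN,Lin}.

\smallskip
\noindent{\bf(F3)} For a fixed center and $0<\theta\le\frac12$,
\[
\cY(\theta s)\lesssim\theta\,\cY(s)+\theta^{-2}\big(\cA(s)\cE(s)\big)^{3/4},
\qquad \cA(s)+\cE(s)\lesssim1+\cY(2s).
\]
See \cite{GKT}. The first inequality follows by subtracting from $v$
its spatial mean and from $p$ its harmonic part. The second follows
from the local energy inequality.

\medskip
The next lemma is a standard iteration (compare \cite{S,GKT}). We
include it because we need polynomial constants.

\begin{lem}\label{iter}
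There is an absolute $\alpha>0$ with the following property. Let
$(v,p)$ be a suitable weak solution in $Q_{s_0}(X)$, and suppose that
$\min\{\cA(X,s),\cE(X,s)\}\le\delta$ for $s_1\le s\le s_0$. Then, for
these $s$,
\[
\cY(X,s)\lesssim(s/s_0)^\alpha\,\cY(X,s_0)+\delta^{3/4}+\delta^3 .
\]
\end{lem}

\begin{proof}
Let $2s_1\le s\le s_0$. Applying (F3) at radius $s/2$ gives
\[
\cY(\theta s/2)\le C\theta\,\cY(s)+C\theta^{-2}\delta^{3/4}(1+\cY(s))^{3/4}.
\]
Fix $\theta$ with $C\theta\le\frac14$. By Young's inequality the
right side is at most $\frac12\cY(s)+C(\delta^{3/4}+\delta^3)$.
Iterate along the radii $(\theta/2)^js_0$. Intermediate radii are
handled by $\cY(s)\le(s'/s)^2\cY(s')$ for $s\le s'$.
\end{proof}

\begin{cor}\label{small}
There are absolute constants $\delta_0,C>0$ such that, if
$\cA(X,s)\le\delta_0$ for all $0<s\le s_0$, then $v$ is continuous on
$\overline{Q_s(X)}$ for some $s>0$ and
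\[
|v(X)|\le\big(2+\cY(X,s_0)\big)^Cs_0^{-1}.
\]
Moreover, if $X$ is an interior point and $v$ is bounded in some
$Q_s(X)$, then $X$ is regular and every $\nabla^kv$ is continuous
near $X$.
\end{cor}

\begin{proof}
For small $\delta_0$ and large $C$, Lemma \ref{iter} gives
$\cY(X,s)\le\ep_0/2$ at the radius $s=s_0(2+\cY(X,s_0))^{-C}$. The
first claim then follows from (F1), after enlarging $C$.

In the second claim $\cA(X,s)=O(s^2)$, so again $\cY(X,s)\le\ep_0/2$
for some $s$. Hence $\cY(X',s)\le\ep_0$ if $X'$ lies slightly later
than $X$. Now (F1) applies in $Q_{s/2}(X')$, which contains $X$.
\end{proof}

\section{Local Boundedness of $v$}

In this section we prove Theorem \ref{local}. We first show that a
bound $|v|\le M$ improves to a bound which is polynomial in $\ln M$
and the energy. A continuity argument then completes the proof.

Set
\[
\Omega=\frac{\omega^\theta}r,\quad J=\frac{\omega^r}r,\quad
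q=\frac{v^r}r,\quad \Delta_5=\Delta+\frac2r\partial_r,\quad
\cL=\partial_t+b\cdot\nabla-\Delta_5 .
\]
For a regular solution, $\Omega$, $J$ and $q$ are smooth in $x$, also
on the axis \cite{LW}. They satisfy (see \cite{CFZ,W})
\begin{equation}\label{OJ}
\cL\Omega=-2\frac{v^\theta}rJ,\qquad
\cL J=(\omega^r\partial_r+\omega^z\partial_z)q,\qquad
\Delta_5q=\partial_z\Omega .
\end{equation}
Note also that $|r\Omega|+|rJ|+|q|\lesssim|\nabla v|$.

\begin{lem}\label{improve}
There are absolute constants $c_0\in(0,1)$, $M_0$ and $C_0$ such that
the following holds. Let $B=B_1(y)$, where $r(y)=0$ or $r(y)\ge2$.
Let $(v,p)$ be an axially-symmetric suitable weak solution in
$Q=B\times(-1,0)$, with every $\nabla^kv$ continuous on $\overline Q$.
Let $M\ge M_0$ and $N=\ln M$. Suppose that $\cG((y,0),1)\le G$ and
\[
|v|\le M,\qquad|\Gamma|\le\ep:=c_0N^{-5/4}\qquad\text{in }Q .
\]
Then $|v(x,0)|\le(NG)^{C_0}$ for $|x-y|\le\frac14$.
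\end{lem}

\begin{proof}
The constant $c_0$ is fixed below. We then take $M_0$ so that $N\ge1$
and $\ep M\ge1$ for all $M\ge M_0$. Write $\|\cdot\|$ for the norm of
$L^2(B)$, and put $E(t)=\|\nabla v(t)\|$. Thus
$\int_{-1}^0E^2dt\le G$ and $\|b(t)\|^2\le G$.

Choose $\psi=\psi_1(|x-y|)\psi_2(t)$ with smooth
$0\le\psi_1,\psi_2\le1$. Here $\psi_1$ is nonincreasing, equals $1$
on $[0,\frac34]$ and vanishes near $1$, while $\psi_2$ vanishes near
$-1$ and equals $1$ on $[-\frac14,0]$. Let $\eta=\psi^4$. In both
cases $|r^{-1}\partial_r\psi|\lesssim1$.

\medskip
\noindent{\it Step 1: the cut-off errors.}
Let $f$ be $\Omega$ or $J$ if $r(y)=0$, and let $f=r(y)\Omega$ if
$r(y)\ge2$. Multiply $\cL f$ by $\eta^2f$ and integrate. The term on
the axis, when present, has the favorable sign. Dropping it, we get
\begin{align*}
\frac12\frac d{dt}\|\eta f\|^2+\|\nabla(\eta f)\|^2
&\le\int\eta^2f\,\cL f\,dx\\
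&\quad+\int f^2\Big(\eta\partial_t\eta+|\nabla\eta|^2
-\frac2r\eta\partial_r\eta+\eta\,b\cdot\nabla\eta\Big)dx .
\end{align*}
The first three terms of the last integral contribute at most
$C\|\psi^2f\|^2$. By the H\"older and Sobolev inequalities, the
fourth contributes at most
\begin{align*}
C\int|b|f^2\psi^7dx
&\le C\|b\|\,\|\psi^2f\|^{1/2}\|\eta f\|_{L^6}^{3/2}\\
&\le\frac14\|\nabla(\eta f)\|^2+CG^2\|\psi^2f\|^2 .
\end{align*}
If $r(y)\ge2$, then $r\ge r(y)/2$ in $B$, so $\|f\|\lesssim E$. If
$r(y)=0$, then $\partial_r\psi\le0$, and integration by parts in $r$
gives
\begin{equation}\label{interp}
\begin{aligned}
\|\psi^2f\|^2&=-\int rf\,\partial_r(\eta f)\,dx
+2\int rf^2\psi^3\partial_r\psi\,dx\\
&\lesssim E\,\|\nabla(\eta f)\| .
\end{aligned}
\end{equation}
In either case we arrive at
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\eta f\|^2+\frac12\|\nabla(\eta f)\|^2
\le\int\eta^2f\,\cL f\,dx+CG^4E^2 .
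\end{equation}
The error term does not involve $M$.

\medskip
\noindent{\it Step 2: the vorticity bound.}
We claim that
\begin{equation}\label{vort}
\sup_{-1/4\le t\le0}\int_{B_{3/4}(y)}|\omega^\theta|^2dx\lesssim N^3G^5 .
\end{equation}
If $r(y)\ge2$, then $|v^\theta/r|\le1$ in $B$. Hence
$|f|+|\cL f|\lesssim|\nabla v|$, and \eqref{vort} follows at once
from \eqref{energy}. For the rest of this step let $r(y)=0$.

Since $\ep M\ge1$, we have $|\Gamma|\le W(r):=\ep\min\{1,M^2r\}$, and
\begin{equation}\label{W}
\int_0^1W^2\,\frac{dr}r\lesssim\ep^2N .
\end{equation}
An axially-symmetric $h\in C_c^\infty(B)$ satisfies
\[
h(r,z)^2\le\ln\frac1r\int_0^1|\partial_rh(r',z)|^2r'dr' .
\]
Multiplying by $W/r$ or by $W^2/r$ and integrating, we obtain
\begin{equation}\label{hardy}
\int\frac{|v^\theta|}rh^2dx\lesssim\ep N^2\|\nabla h\|^2,\qquad
\|v^\theta h\|\lesssim\ep N\|\nabla h\|\le\|\nabla h\| .
\end{equation}
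Next, integration by parts shows that
\[
\int\Delta h\,\frac{\partial_rh}r\,dx
=\Big\|\frac{\partial_rh}r\Big\|^2+\pi\int|\partial_zh(0,z)|^2dz\ge0 .
\]
Therefore $\|\Delta h\|^2+4\|r^{-1}\partial_rh\|^2\le\|\Delta_5h\|^2$.
Since $\int_{\mathbb R^2}k^2(|\xi|^2+k^2)^{-2}d\xi=\pi$ for $k\ne0$,
Plancherel's theorem and the Cauchy-Schwarz inequality give the trace
bound of \cite{P26},
\[
\sup_r\int|\partial_zh(r,z)|^2dz
\lesssim\int k^2\Big(\int_{\mathbb R^2}|\hat h(\xi,k)|\,d\xi\Big)^2dk
\lesssim\|\Delta h\|^2 .
\]
Use this together with \eqref{W} for $v^\theta\partial_zh$, and use
$|v^\theta\partial_rh|\le\ep|r^{-1}\partial_rh|$ for the other
derivative. The result is
\begin{equation}\label{trace}
\|v^\theta\nabla h\|\lesssim\ep N^{1/2}\|\Delta_5h\| .
\end{equation}

Write $\Omega_\eta=\eta\Omega$, $J_\eta=\eta J$ and
$P=\|\psi^2\Omega\|+E$. By \eqref{OJ} and \eqref{hardy},
\begin{equation}\label{T1}
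\Big|\int\eta^2\Omega\,\cL\Omega\,dx\Big|
\lesssim\ep N^2\|\nabla\Omega_\eta\|\,\|\nabla J_\eta\| .
\end{equation}
To treat $J$ we first estimate $q$. Test
$\Delta_5q=\partial_z\Omega$ with $\psi^6q$. The term on the axis
again has the favorable sign, and we find
\[
\|\psi^3\nabla q\|\lesssim\|\psi^3\Omega\|+\|q\|\lesssim P .
\]
Since
$\Delta_5(\eta q)=\partial_z\Omega_\eta-\Omega\,\partial_z\eta
+2\nabla\eta\cdot\nabla q+q\Delta_5\eta$, it follows that
\begin{equation}\label{q}
\|\Delta_5(\eta q)\|\le\|\nabla\Omega_\eta\|+CP .
\end{equation}
Put $\{g,h\}=\partial_zg\,\partial_rh-\partial_rg\,\partial_zh$. We
have $r\omega^r=-\partial_z\Gamma$ and $r\omega^z=\partial_r\Gamma$,
and $\Gamma=0$ on the axis. Hence
\begin{align*}
\int\eta^2J\,\cL J\,dx&=\int v^\theta\{\eta J_\eta,q\}\,dx\\
&=\int v^\theta\big(\{J_\eta,\eta q\}-q\{J_\eta,\eta\}
+J_\eta\{\eta,q\}\big)dx .
\end{align*}
The first term is estimated by \eqref{trace} and \eqref{q}. By
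\eqref{hardy}, the other two are at most
\[
C\|\nabla J_\eta\|\,\|v^\theta\psi^3q\|
+C\|v^\theta J_\eta\|\,\|\psi^3\nabla q\|\lesssim P\|\nabla J_\eta\| .
\]
Consequently
\begin{equation}\label{T2}
\Big|\int\eta^2J\,\cL J\,dx\Big|
\lesssim\|\nabla J_\eta\|\big(\ep N^{1/2}\|\nabla\Omega_\eta\|+P\big).
\end{equation}

Now let
\[
F=\|\Omega_\eta\|^2+N^{3/2}\|J_\eta\|^2,\qquad
D=\|\nabla\Omega_\eta\|^2+N^{3/2}\|\nabla J_\eta\|^2 .
\]
Because $\ep N^2=c_0N^{3/4}$, the estimates \eqref{energy},
\eqref{T1} and \eqref{T2} give
\[
\frac12F'+\frac12D\le Cc_0D+CN^{3/2}P\|\nabla J_\eta\|+CN^{3/2}G^4E^2 .
\]
By Young's inequality and \eqref{interp},
\[
CN^{3/2}P\|\nabla J_\eta\|\le\frac18D+CN^{3/2}P^2\le\frac14D+CN^3E^2 .
\]
For small $c_0$ we conclude that $F'\lesssim N^3G^4E^2$. As $F$
vanishes near $t=-1$ and $|\omega^\theta|\le|\Omega|$ in $B$, this
proves \eqref{vort}.

\medskip
\noindent{\it Step 3: the velocity bound.}
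We have $\nabla\cdot b=0$ and $\nabla\times b=\omega^\theta e_\theta$.
The interior div-curl estimate and \eqref{vort} yield
$\|b(t)\|_{L^6(B_{1/2}(y))}^2\lesssim N^3G^5$ for $-\frac14\le t\le0$.
Let $X=(x,0)$ with $|x-y|\le\frac14$, and let $s\le\frac14$. For the
swirl we use \eqref{W} if $r(y)=0$, and $|v^\theta|\le\ep$ if
$r(y)\ge2$. In both cases
\[
\cA(X,s)\lesssim sN^3G^5+\ep^2N\le sN^3G^5+c_0^2 .
\]
Decrease $c_0$ if necessary, and put $s_0=c(N^3G^5)^{-1}$ with a
small absolute $c$. Then $\cA(X,s)\le\delta_0$ for all $s\le s_0$.
Since $\cY(X,s_0)\le s_0^{-2}G$ and $NG\ge2$, Corollary \ref{small}
finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{local}.}
By scaling and a time shift we may take $R=1$ and $X=(x_*,0)$. Let
\[
\varrho(x,t)=\max\{|x-x_*|,\sqrt{-t}\}.
\]
This function is $1$-Lipschitz for the parabolic distance
$\max\{|x-x'|,|t-t'|^{1/2}\}$. By (F2) it maps the singular set to a
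null set. The image of the measure $|\nabla v|^2dxdt$ under $\varrho$
has mass at most $G$. Applying the weak type $(1,1)$ maximal
inequality to this image, we find $\rho\in(\frac58,\frac34)$ such
that all points with $\varrho=\rho$ and $t<0$ are regular, and
\begin{equation}\label{layer}
\iint_{Q_1(X)\cap\{|\varrho-\rho|\le s\}}|\nabla v|^2\lesssim Gs
\qquad\text{for all }s>0 .
\end{equation}

Let $\Sigma=\{\varrho\le\rho,\ t<0\}$ and $d=\rho-\varrho$. Let
$M=G^{C_1}$, where $C_1$ is a large absolute constant with
$2^{C_1}\ge M_0$. We take $c_*=c_0C_1^{-5/4}$, so that the hypothesis
reads $|\Gamma|\le c_0(\ln M)^{-5/4}$. We claim that every point of
$\Sigma$ is regular and satisfies $d|v|<M$. Since $d\ge\frac18$ in
$Q_{1/2}(X)$, this will prove the theorem.

The points at which the claim fails form a relatively closed subset
of $\Sigma$. If it is not empty, choose in it a point $X_0=(x_0,t_0)$
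with least time. By the choice of $\rho$, the number $d_0=d(X_0)$ is
positive. We have $|v|<M/d$ for $t<t_0$. So Corollary \ref{small}
shows that all points with $d>0$ and $t\le t_0$ are regular. Hence
\begin{equation}\label{first}
d_0|v(X_0)|\ge M,\qquad |v|\le 2M/d_0\quad\text{in }Q_{d_0/2}(X_0),
\end{equation}
and every $\nabla^kv$ is continuous on the closure of this cylinder.

For $d_0/8\le s\le1/8$ the cylinder $Q_s(X_0)$ lies in
$Q_1(X)\cap\{|\varrho-\rho|\le9s\}$. Thus \eqref{layer} gives
$\cE(X_0,s)\lesssim G$. Also $\cY(X_0,\frac18)\le64G$. Lemma
\ref{iter} yields $\cY(X_0,d_0/8)\lesssim G^3$, and then (F3) gives
\begin{equation}\label{whit}
\cG(X_0,d_0/16)\lesssim G^3 ,
\end{equation}
however small $d_0$ may be.

If $r(x_0)\le d_0/128$, let $y$ be the projection of $x_0$ on the
axis and let $\ell=d_0/32$. Otherwise let $y=x_0$ and $\ell=d_0/256$,
so that $r(y)\ge2\ell$. In both cases $|x_0-y|\le\ell/4$ and
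$Q_\ell((y,t_0))\subset Q_{d_0/16}(X_0)$. Rescale $Q_\ell((y,t_0))$
to unit size. By \eqref{first} and \eqref{whit}, Lemma \ref{improve}
applies with $CG^3$ in place of $G$. Since $\ln M\le C_1G$, it gives
\[
\frac{G^{C_1}}{256}\le\ell|v(X_0)|\le(CG^3\ln M)^{C_0}
\le(CC_1)^{C_0}G^{4C_0}.
\]
As $G\ge2$, this is impossible for large $C_1$. The claim follows.
\qed

\section{Backward Mean Value Inequality for $\Gamma$}

We now bound a nonnegative $\Gamma$ by its integral at a later time.
The drift enters only through its flux across a cut-off.

\begin{lem}\label{mean}
Let $(v,p)$ be an axially-symmetric suitable weak solution in $Q_1$
which has no singular point with $t<0$ and satisfies
$0\le\Gamma\le K$. Let $0<\tau<\frac12$, and let
$\psi\in C_c^\infty(B_1)$ be axially-symmetric with $0\le\psi\le1$.
Suppose that
\[
|b\cdot\nabla\psi|+|\nabla\psi|^2+|\nabla^2\psi|\le h_1+h_2
\quad\text{in }B_1\times(-2\tau,0),
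\]
where $h_i\ge0$. Let $2\le p_i<\infty$ and $1<l_i\le\infty$ satisfy
$\kappa_i:=1-\frac1{l_i}-\frac3{2p_i}>0$, and set
\[
\sigma=\sum_{i=1}^2\tau^{\kappa_i}\|h_i\|_{L^{l_i}(-2\tau,0;L^{p_i}(B_1))}.
\]
Then, whenever $\psi(x)=1$ and $-\tau\le t<0$,
\begin{equation}\label{mv}
\Gamma(x,t)\le C\tau^{-3/2}\int\psi(y)\Gamma(y,0)\,dy+CK\sigma .
\end{equation}
The constant $C$ depends only on the exponents $p_i$, $l_i$.
\end{lem}

\begin{proof}
In this proof constants may depend on the exponents. We may assume
that $K>0$ and $\sigma\le1$. Fix an integer $k\ge2\max p_i$ and put
$\phi=\psi^k$. Since $|r^{-1}\partial_r\psi|\le|\nabla^2\psi|$, we
have
\begin{equation}\label{phi}
|b\cdot\nabla\phi|+|\Delta\phi|+\Big|\frac2r\partial_r\phi\Big|
\lesssim\psi^{k-2}(h_1+h_2).
\end{equation}

We first compare the angular momentum at different times. The
function $m(t)=\int\phi\Gamma\,dx$ is continuous on $[-2\tau,0]$. For
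$t<0$ we have $\Gamma=0$ on the axis, so \eqref{Gam} gives
\[
m'=\int\Gamma\Big(b\cdot\nabla\phi+\Delta\phi+\frac2r\partial_r\phi\Big)dx .
\]
The choice of $k$ ensures that $(k-2)\frac{p_i}{p_i-1}\ge k$. By
\eqref{phi}, H\"older's inequality and $0\le\Gamma\le K$,
\[
|m'|\lesssim\sum_i\|h_i(t)\|_{L^{p_i}}K^{1/p_i}m^{1-1/p_i}.
\]
Hence $\mu=m/(K\tau^{3/2})$ satisfies
\[
|\mu'|\lesssim(1+\mu)\sum_i\tau^{-\frac3{2p_i}}\|h_i(t)\|_{L^{p_i}}.
\]
The time integral of the last sum is at most $C\sigma$. Gronwall's
inequality gives $1+\mu(-2\tau)\le e^{C\sigma}(1+\mu(0))$, and
therefore
\begin{equation}\label{mass}
m(-2\tau)\lesssim m(0)+K\sigma\tau^{3/2}.
\end{equation}

Next fix $t\in[-\tau,0)$ and $\lambda>0$, and put
$w=\Gamma-K(1-\phi)-\lambda$. Then $w\le\phi\Gamma-\lambda$. So
during $[-2\tau,t]$ the function $w$ is negative outside the support
of $\psi$, and also near the axis. Choose a smooth open set $U$,
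compactly contained in $B_1\setminus\{r=0\}$, outside which $w\le0$
on this time interval. On $\overline U$ the drift
$\tilde b=b+\frac2re_r$ is smooth in $x$ and divergence-free. By
\eqref{Gam} and \eqref{phi},
\[
\partial_tw+\tilde b\cdot\nabla w-\Delta w\le CK(h_1+h_2).
\]
We use Nash's estimate \cite{N} in the following form. For a
divergence-free drift, the Dirichlet evolution operator from time $s$
to time $t$ maps $L^p(U)$ to $L^\infty(U)$ with norm at most
$C(t-s)^{-3/(2p)}$, for $1\le p\le\infty$. The constant is
independent of $U$ and of the drift, because the drift drops out of
the $L^1$ and $L^2$ estimates for the equation and its adjoint. The
comparison principle and Duhamel's formula now give
\[
w(x,t)\le C\tau^{-3/2}m(-2\tau)
+CK\sum_i\int_{-2\tau}^t(t-s)^{-\frac3{2p_i}}\|h_i(s)\|_{L^{p_i}}ds .
\]
Since $\kappa_i>0$, H\"older's inequality bounds the last sum by
$C\sigma$. Insert \eqref{mass}, use $\phi\le\psi$, and let
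$\lambda\to0$ to obtain \eqref{mv}.
\end{proof}

\section{Applications to Global Regularity and Blow-up}

It remains to prove Theorems \ref{data}, \ref{ess} and \ref{final}.
We recall that the strong solution satisfies
$\inf\Gamma_0\le\Gamma\le\sup\Gamma_0$, by the maximum principle for
\eqref{Gam}. If $T_*<\infty$, it also obeys Leray's lower bound
\cite{Le}
\begin{equation}\label{leray}
\|v(t)\|_{L^\infty}\ge c(T_*-t)^{-1/2}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{data}.}
The strong solution is the restriction of a global Leray solution. We
may thus use Lemari\'e-Rieusset's local energy estimate, in the form
given in Lemma 3.1 of \cite{JS} and the remark following it. It
states that if $\int_{B_R(x)}|v_0|^2\le a$ for all $x$, and if
$t\le c_1R^2\min\{1,R^2a^{-2}\}$ with a small absolute $c_1$, then
\begin{gather*}
\sup_{0<t'<t}\int_{B_R(x)}|v(\cdot,t')|^2
+\int_0^t\!\!\int_{B_R(x)}|\nabla v|^2\lesssim a,\\
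\int_0^t\!\!\int_{B_R(x)}|p-\bar p|^{3/2}\lesssim a^{3/2}R^{1/2}
\end{gather*}
for all $x$. Here $\bar p$ is a function of time which may depend on
the ball.

Given $0<t<T_*$, take $R=A\sqrt{t/c_1}$ and $a=AR$. We estimate the
cubic term by interpolation and use the pressure $p-\bar p$. This
gives $\cG((x,t),\sqrt t)\le CA^4$ for every $x$. If $c$ is small,
then
\[
|\Gamma|\le c(\ln A)^{-5/4}\le c_*\big(\ln(CA^4)\big)^{-5/4}.
\]
Theorem \ref{local} yields $|v(x,t)|\le A^Ct^{-1/2}$. By
\eqref{leray}, $T_*=\infty$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{ess}.}
The Calder\'on-Zygmund inequality gives
$\|p(t)\|_{L^{3/2}}\lesssim A^2$. Together with (F3), this shows that
\begin{equation}\label{GA}
\cG((x,T),s)\le G:=CA^3\qquad\text{for all }x\text{ and }0<s\le\sqrt T/2 .
\end{equation}
Put $\ep=c_*(\ln G)^{-5/4}$, so that $\ep^{-1}\lesssim(\ln A)^{5/4}$.

Fix $x_0\in\mathbb R^3$ and let $y$ be its projection on the axis. We
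look for a scale at which the angular momentum at time $T$ is small.
For $j\ge1$ let $R_j=2^{-j}\sqrt T$ and
$S_j=B_{R_j}(y)\setminus B_{R_{j+1}}(y)$. By H\"older's inequality,
\[
a_j:=R_j^{-3}\int_{B_{R_j}(y)}\Gamma(x,T)\,dx
\lesssim\sum_{i\ge j}4^{j-i}\|v(T)\|_{L^3(S_i)} .
\]
Young's convolution inequality gives $\sum_ja_j^3\lesssim A^3$. So
for each integer $n\ge1$ there is $j\le n$ with
$a_j\lesssim An^{-1/3}$. Write $R=R_j$ for this $j$.

Rescale $Q_R((y,T))$ to $Q_1$. Apply Lemma \ref{mean} with a fixed
$\psi$ equal to $1$ on $B_{1/2}$, with $h_1=C(1+|b|)$ and $h_2=0$,
and with $(l_i,p_i)=(\infty,3)$. Then $\sigma\lesssim A\tau^{1/2}$.
In the original variables we obtain
\[
\Gamma\le C\tau^{-3/2}An^{-1/3}+CKA\tau^{1/2}
\quad\text{in }B_{R/2}(y)\times(T-\tau R^2,T).
\]
Choose $\tau^{1/2}=c\,\ep/(KA)\le\frac14$, with $c$ so small that the
second term is at most $\ep/2$. The first term is then at most
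$\ep/2$ for an integer
\[
n\lesssim K^9A^{12}\ep^{-12}\lesssim K^9A^{12}(\ln A)^{15}.
\]

There are two cases. If $r(x_0)\le R/4$, then $|\Gamma|\le\ep$ in
$Q_{\sqrt\tau R}((x_0,T))$. Theorem \ref{local} and \eqref{GA} give
$|v(x_0,T)|\le(KA)^C/R$.

If $r(x_0)>R/4$ and $s\le R/8$, the ball $B_s(x_0)$ has at least
$cR/s$ disjoint rotated copies. Hence
$\int_{B_s(x_0)}|v|^3\lesssim A^3s/R$, and
\[
\cA((x_0,T),s)\lesssim A^2(s/R)^{2/3}.
\]
Corollary \ref{small} with $s_0=cA^{-3}R$, together with \eqref{GA},
gives $|v(x_0,T)|\le A^C/R$. Since $R\ge2^{-n}\sqrt T$, the bound
\eqref{single} follows in both cases.

Now let $T_*<\infty$ and fix $\theta$ with $12\gamma<\theta<1$. From
here on constants may depend on the solution. If the first quantity
in \eqref{rate} were finite, \eqref{single} would give
\[
\ln\|v(t)\|_{L^\infty}\le C|\ln(T_*-t)|^\theta
\]
near $T_*$, contradicting \eqref{leray}.

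Suppose that the second quantity were finite. Let
$L(t)=\ln(e+\sup_{s\le t}\|v(s)\|_{L^\infty})$. Then
$\sup_{s\le t}\|v(s)\|_{L^3}\le CL(t)^\gamma$. Applying
\eqref{single} at the times in $[T_*/2,t]$, we get
$L(t)\le CL(t)^\theta$. So $L$ is bounded, which again contradicts
\eqref{leray}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{final}.}
Constants here may depend on the solution and on $\beta$, but not on
$\tau$. Choose $0<\delta<\frac18$ with
\[
\frac\beta3-\frac14\ge(5+\beta)\delta .
\]
For small $\tau$ let $R=\tau^{1/3-\delta}$ and $Z=\tau^{1/4-\delta}$,
so that $2\sqrt\tau\le R\le Z\le\frac12$. Let
$\psi=\chi(r/R)\chi(|z|/Z)$, where $0\le\chi\le1$ is smooth, equals
$1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. With
$S=\{R/2<r<R,\ |z|<Z\}$, we may take in Lemma \ref{mean}
\[
h_1=C\big(Z^{-1}|b|+R^{-2}\big),\qquad h_2=CR^{-1}|v^r|\,{\bf1}_S .
\]

For $h_1$ we use $(l_1,p_1)=(2,6)$. Since $b\in L^2_tL^6_x(Q_1)$, its
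contribution to $\sigma$ is at most
\[
C\tau^{1/4}\big(Z^{-1}+\tau^{1/2}R^{-2}\big)\le C\tau^\delta .
\]
For $h_2$ we use $(l_2,p_2)=(2,3/\delta)$. Divide the cross section
of $S$ into rectangles with sides comparable to $R$. Apply the
two-dimensional Sobolev inequality on each of them, and recall that
$|v^r/r|\le|\nabla v|$. Summing over the rectangles gives
\[
\|v^r(t)\|_{L^{p_2}(S)}\le CR^{\frac3{p_2}-\frac12}\|\nabla v(t)\|_{L^2(B_1)}.
\]
So $h_2$ contributes at most
$C\tau^{(1-\delta)/2}R^{-3/2}=C\tau^\delta$.

Finally, the hypothesis at $t=0$ yields
\[
\tau^{-3/2}\int\psi(y)\Gamma(y,0)\,dy\le C\tau^{-3/2}R^{3+\beta}Z
=C\tau^{\frac\beta3-\frac14-(4+\beta)\delta}\le C\tau^\delta .
\]
Lemma \ref{mean} now shows that $0\le\Gamma\le C\tau^\delta$ in
$Q_{\sqrt\tau}$. On the other hand,
$\cG(0,\sqrt\tau)\le G:=\tau^{-1}\cG(0,1)$. For small $\tau$ we have
$C\tau^\delta\le c_*(\ln G)^{-5/4}$. By Theorem \ref{local}, $v$ is
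bounded in $Q_{\sqrt\tau/2}$. \qed

\end{document}
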